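# Counting joints with multiplicities: a proof from one determinant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iliopoulou proved that $L$ lines in $\mathbb R^3$ satisfy $\sum_p N(p)^{1/2}=O(L^{3/2})$, where $N(p)$ is the number of non-coplanar triples of the lines through $p$. We give a short, self-contained proof, which consists of reading off the exponents of one lowest-degree monomial of a Vandermonde determinant. It works in every dimension and over every field, and it gives the best known constant, which is $1$. The multijoints inequality and the versions for algebraic curves follow in the same way.

## 1. Introduction

Let $\mathbb F$ be a field and let $n\ge2$. Let $\mathcal L$ be a family of $L$ lines in $\mathbb F^n$, with repetitions allowed. A *frame at $p$* is a set of $n$ members of $\mathcal L$ that pass through $p$ and have linearly independent directions. Let $N(p)$ be the number of frames at $p$. The points with $N(p)>0$ are the *joints*. They form a finite set $J$, since a frame determines its point.

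**Theorem 1.**
$$\sum_{p\in J}N(p)^{1/(n-1)}\le L^{n/(n-1)}.$$

The case of $\mathbb R^3$, with an unspecified constant on the right, is the main theorem of Iliopoulou's thesis [8, §1.1]; see also [7].

### Previous work

Guth and Katz [5] proved $|J|=O(L^{3/2})$ in $\mathbb R^3$. Kaplan, Sharir and Shustin [9] and Quilodrán [10] found a very short proof of the corresponding bound in all dimensions, but it does not count multiplicities. Hablicsek [6] counted multiplicities under the hypothesis that any $n$ lines through a joint form a frame. I know of three proofs that count multiplicities without such a hypothesis.

1. **Iliopoulou [7, 8]** works in $\mathbb R^3$. She uses polynomial partitioning, the Szemerédi–Trotter theorem, a bound on the number of critical lines of a surface, an induction with many cases, and a dyadic summation.

2. **Zhang [14]** treats all $\mathbb F$ and $n$, with an unspecified constant. He constructs an extremal flag of subspaces at each joint and interpolates a polynomial with vanishing conditions adapted to these flags. He then bounds a generalised intersection multiplicity from below by a multi-step analysis of how the lines sit relative to each flag.

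3. **Tidor, Yu and Zhao [12]**, building on Yu and Zhao [13], obtain Theorem 1 as stated and extend it to varieties. They order vanishing conditions by "handicaps" and prove a vanishing lemma for that order. They then find balanced handicaps through boundedness, monotonicity and Lipschitz estimates and a perturbation argument. Tang [11] and Chao and Yu [3] develop this method further.

### What is new

The inequalities for lines in this paper are known. The contribution is the proof, which to my knowledge is new. It is contained in Section 2 and quotes no result.

The only polynomial we construct is an explicit determinant, so there are no vanishing conditions to design. There are also no flags, handicaps or cases. The balance between joints that handicaps achieve is here simply prescribed, by deciding how many columns of the determinant to place at each joint. The two estimates we need both come from permuting columns.

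Several ideas are borrowed. The use of lowest Taylor terms, and of the coefficient of a monomial transverse to a line, comes from Zhang [14]. Finishing with weights on incidences follows [12, 13]. Proposition 3 is a finite form of the factorisation theorems of Tang [11] and Carbery and Tang [2], which were proved with handicaps and from Zhang's theorem, respectively. Expanding an interpolation determinant at clustered points is familiar from the method of Bombieri and Pila [1].

## 2. The proof

Polynomials are formal. For a nonzero polynomial $f$, the *order* $\operatorname{ord}_q f$ is the least total degree of a monomial occurring in $f(q+x)$. It does not depend on the choice of affine coordinates.

**Lemma 2.** *Let $c_1,\dots,c_r\in\mathbb F$ be distinct, and let $g(t_1,\dots,t_r)\neq0$ have degree at most $D$ in each variable. Then $g$ has order at most $D$ at some permutation of $(c_1,\dots,c_r)$.*

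*Proof.* We use induction on $r$, the case $r=1$ being clear. Write
$$g=h\cdot\prod_{i=1}^r(t_i-c_r)^a$$
with $a$ maximal. Some $t_i-c_r$ does not divide $h$; relabel the variables so that $i=r$. Then $h(t_1,\dots,t_{r-1},c_r)$ is nonzero and has degree at most $D-a$ in each variable. By induction it has order at most $D-a$ at some permutation $c'$ of $(c_1,\dots,c_{r-1})$. At the point $(c',c_r)$, therefore, $h$ has order at most $D-a$, while the product has order exactly $a$. ∎

Let $I$ be the set of *incidences*, that is, pairs $(p,\ell)\in J\times\mathcal L$ with $p\in\ell$.

**Proposition 3.** *Let $D$ and $w_p$ $(p\in J)$ be nonnegative integers with*
$$R:=|I|+\sum_{p\in J}w_p\le\binom{D+n}{n}.$$
*Then there are integers $b(p,\ell)\ge0$, one for each incidence, such that*
$$\sum_{p\in J\cap\ell}b(p,\ell)\le D\qquad\text{for every }\ell\in\mathcal L,\tag{A}$$
$$\prod_{\ell\in F}\bigl(b(p,\ell)+1\bigr)\ge w_p\qquad\text{for every }p\in J\text{ and every frame }F\text{ at }p.\tag{B}$$

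*Proof.* Take distinct monomials $u_1,\dots,u_R$ of degree at most $D$ in $n$ variables. For variable points $X_1,\dots,X_R$ of $\mathbb F^n$, put
$$\Delta(X_1,\dots,X_R)=\det\bigl(u_i(X_j)\bigr)_{i,j=1}^R .$$
This polynomial is nonzero, because the $R!$ terms of the determinant are distinct monomials. It has degree at most $D$ in each $X_j$. Permuting the $X_j$ changes at most its sign.

Assign each $X_j$ to a joint $p_j$, so that each joint $p$ receives one *marked* point for each incidence $(p,\ell)$, and also $w_p$ *unmarked* points. Put
$$P=(p_1,\dots,p_R),\qquad m=\operatorname{ord}_P\Delta .$$

Now make two choices.

* Give each $X_j$ its own affine coordinates $x_j=(x_{j1},\dots,x_{jn})$ with origin $p_j$. The only requirement is that, for the marked point of $(p,\ell)$, one of the coordinate axes is $\ell$.
* Choose a monomial $M=\prod_j x_j^{a_j}$ of the lowest degree $m$ that occurs in $\Delta$ in these coordinates. Here $a_j\in\mathbb Z_{\ge0}^n$.

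For the marked point of $(p,\ell)$, let $b(p,\ell)$ be the exponent in $M$ of its coordinate along $\ell$. **Make both choices so that $\sum_{(p,\ell)\in I} b(p,\ell)$ is as large as possible.** A maximum exists because this sum is an integer between $0$ and $m$.

*Proof of (A).* Fix a line $\ell$ that contains a joint, and let $B$ be the left side of (A). Renumber so that the marked points belonging to $\ell$ are $X_1,\dots,X_r$. Thus $p_1,\dots,p_r$ are distinct points of $\ell$. Let $t=(t_1,\dots,t_r)$ be the coordinates of $X_1,\dots,X_r$ along $\ell$, and let $y$ denote the other $nR-r$ coordinates. Then
$$M=t^\beta y^\alpha,\qquad |\beta|=B,\qquad|\alpha|=m-B.$$

Let $g(t)$ be the coefficient of $y^\alpha$ in $\Delta$. It is nonzero and has degree at most $D$ in each variable. Regard it as a polynomial on
$$\{y=0\}=\ell^r\times\{(p_{r+1},\dots,p_R)\}.$$
Identify $\ell$ with $\mathbb F$ and apply Lemma 2. It gives a point $Q$, obtained from $P$ by permuting $p_1,\dots,p_r$, with $\operatorname{ord}_Q g\le D$. Moving the origin from $P$ to $Q$ translates only the variables $t$, so
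$$\operatorname{ord}_Q\Delta\le|\alpha|+\operatorname{ord}_Q g\le m-B+D.$$
But $\operatorname{ord}_Q\Delta=m$, because $Q$ is a permutation of $P$. Hence $B\le D$.

*Proof of (B).* Fix a frame $F$ at $p$. Give all the unmarked points at $p$ one and the same coordinate system, whose axes are the lines of $F$. The coefficient in $\Delta$ of the marked part of $M$ is a polynomial in the unmarked coordinates, and this linear substitution preserves its order at the origin. So some monomial of degree $m$ with the same marked part still occurs. Call it $M=\prod_j x_j^{a_j}$ again. No $b$ has changed.

The exponent vectors $a_j$ of the $w_p$ unmarked points at $p$ now have two properties.

1. *They are distinct.* The coefficient of $M$ is the determinant whose $j$th column is the coefficient of $x_j^{a_j}$ in the column $(u_i(X_j))_i$. If two of these exponent vectors were equal, two columns would be equal.

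2. *For each $\ell\in F$, the entry of $a_j$ along $\ell$ is at most $b(p,\ell)$.* Otherwise, let $X_j$ and the marked point of $(p,\ell)$ exchange their coordinate systems and their exponent vectors. Both systems have origin $p$ and have $\ell$ as an axis, so the new coordinates are allowed. The new monomial has the same coefficient up to sign, since two columns have been swapped. It has a larger value of $\sum b$, contradicting maximality.

We thus have $w_p$ distinct lattice points in a box that contains $\prod_{\ell\in F}(b(p,\ell)+1)$ lattice points. ∎

**Proof of Theorem 1.** Let $S=\sum_{p\in J}N(p)^{1/(n-1)}$. We may assume $S>0$. For large $D$, apply Proposition 3 with
$$w_p=\left\lfloor\frac{N(p)^{1/(n-1)}}{S}\left(\binom{D+n}{n}-|I|\right)\right\rfloor. \tag{1}$$
Put $s_p=\sum_{\ell\ni p}(b(p,\ell)+1)$. Each frame at $p$ contributes $n!$ terms to the expansion of $s_p^n$, so (B) gives $s_p^n\ge n!\,N(p)\,w_p$. By (A),
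$$\sum_{p\in J}\bigl(n!\,N(p)\,w_p\bigr)^{1/n}\le\sum_{p\in J}s_p\le LD+|I|.$$
Divide by $D$ and let $D\to\infty$. Since $n!\,w_p/D^n\to N(p)^{1/(n-1)}/S$, we obtain $S^{1-1/n}\le L$. ∎

This completes the proof of the main theorem. The remaining sections show that the same argument gives the multijoints and curve theorems of [8].

## 3. Multijoints

Let $\mathcal L_1,\dots,\mathcal L_n$ be families of $L_1,\dots,L_n$ lines in $\mathbb F^n$. Let $\mu(p)$ be the number of tuples in $\mathcal L_1\times\dots\times\mathcal L_n$ that form a frame at $p$. The following inequality is due to Zhang [14], and the constant to [12].

**Corollary 4.**
$$\sum_p\mu(p)^{1/(n-1)}\le(n!\,L_1\cdots L_n)^{1/(n-1)}.$$

*Proof.* Let $S$ be the left side, and assume $S>0$. Apply Proposition 3 to the disjoint union of the families, with $\mu$ in place of $N$ in (1). Put
$$s_{p,i}=\sum_{\ell\in\mathcal L_i,\ \ell\ni p}(b(p,\ell)+1).$$
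By (B), $\mu(p)w_p\le\prod_i s_{p,i}$. Hölder's inequality and (A) give
$$\sum_{p\in J}(\mu(p)w_p)^{1/n}\le\prod_{i=1}^n\Bigl(\sum_{p\in J} s_{p,i}\Bigr)^{1/n}\le\prod_{i=1}^n(L_iD+|I|)^{1/n}.$$
Dividing by $D$ and letting $D\to\infty$ yields $S^{n-1}\le n!\,L_1\cdots L_n$. ∎

This contains the multijoints theorems of [8, §1.2], without the transversality hypothesis or the lower bound on multiplicities imposed there.

**Remark.** By the AM–GM inequality, (B) also gives $s_p\ge n\,w_p^{1/n}$. Taking all $w_p$ equal, we get $|J|^{n-1}\le n!\,(L/n)^n$. This is the asymptotically sharp joints theorem of Yu and Zhao [13].

## 4. Curves

In this section only, we use two standard facts about an irreducible algebraic curve $\gamma\subset\mathbb C^n$ (see, for example, [4]).

* **Branches.** Near a point $p\in\gamma$, the curve is a finite union of branches. Each has an injective holomorphic parametrisation $\phi(s)=p+s^kv+O(s^{k+1})$ with $k\ge1$ and $v\ne0$. The tangent line of the branch is $p+\mathbb Cv$.
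* **Bézout's inequality.** Let $\phi_1,\dots,\phi_r$ be distinct branches of $\gamma$, at the same or different points. If a polynomial $u$ does not vanish identically on $\gamma$, then $\sum_i\operatorname{ord}_0(u\circ\phi_i)\le\deg u\cdot\deg\gamma$.

**Theorem 5.** *Consider a finite family of irreducible algebraic curves in $\mathbb C^n$ whose degrees sum to $L$. Let $N(p)$ be the number of sets of $n$ branches at $p$ with linearly independent tangent directions. Then*
$$\sum_pN(p)^{1/(n-1)}\le L^{n/(n-1)}.$$
*Likewise, Corollary 4 holds for $n$ families of curves with total degrees $L_1,\dots,L_n$, where $\mu(p)$ counts tuples of branches.*

We first restate Lemma 2 for branches.

**Lemma 6.** *Let $\phi_1,\dots,\phi_r$ be branches of $\gamma$. Let $U$ be a finite-dimensional space of polynomial functions on $\gamma$ such that $\sum_i\operatorname{ord}_0(u\circ\phi_i)\le K$ for every nonzero $u\in U$. Then for every nonzero $g\in U^{\otimes r}$, regarded as a function on $\gamma^r$, there is a permutation $\sigma$ with*
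$$\operatorname{ord}_0\,g\bigl(\phi_{\sigma(1)}(s_1),\dots,\phi_{\sigma(r)}(s_r)\bigr)\le K.$$

*Proof.* The case $r=1$ is the hypothesis. For $r>1$, put
$$U_a=\{u\in U:\operatorname{ord}_0(u\circ\phi_r)\ge a\}.$$
Since $U_a=0$ for $a>K$, there is a largest $a$ with $g\in U_a^{\otimes r}$. For $u\in U_a$, let $\lambda(u)$ be the coefficient of $s^a$ in $u(\phi_r(s))$.

The kernel of $\lambda$ is $U_{a+1}$, and $g\notin U_{a+1}^{\otimes r}$. So applying $\lambda$ to some tensor factor of $g$, say the last, gives a nonzero $h\in U_a^{\otimes(r-1)}$. Apply the induction hypothesis to $h$, with the space $U_a$, the branches $\phi_1,\dots,\phi_{r-1}$ and the bound $K-a$. The result follows because $h$ is the coefficient of $s_r^a$ in $g(\,\cdot\,,\dots,\,\cdot\,,\phi_r(s_r))$. ∎

*Proof of Theorem 5.* It suffices to bound the sums over an arbitrary finite set $J$ of points. Repeat the construction in Proposition 3, with one marked point for each branch at a point of $J$. Require the tangent line of the branch to be an axis for that marked point. The proof of (B) is unchanged.

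In place of (A), fix a curve $\gamma$ that meets $J$. Let $\phi_1,\dots,\phi_r$ be its branches at points of $J$, with marked points $X_1,\dots,X_r$, and let $B$ be the sum of their weights $b$. We show that $B\le D\deg\gamma$.

Write $M=t^\beta y^\alpha$ as before, where $t_j$ is the coordinate of $X_j$ along the tangent line of $\phi_j$. Put $G=\partial_y^\alpha\Delta$. Since $|\alpha|=m-B$, the polynomial $G$ has order at least $B$ at every permutation of $P$. Its homogeneous part $G_B(t,y)$ of degree $B$ at $P$ contains $t^\beta$. Hence $G_B(\tau,0)\ne0$ for some $\tau\in\mathbb C^r$.

Let $g$ be the restriction of $G$ to $\gamma^r\times\{(p_{r+1},\dots,p_R)\}$. By the form of the branch parametrisations, this set contains points with coordinates $(\varepsilon\tau,0)+o(\varepsilon)$ as $\varepsilon\to0^+$. At these points
$$G=\varepsilon^BG_B(\tau,0)+o(\varepsilon^B),$$
so $g\neq0$.

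Apply Lemma 6 to $g$, with $U$ the space of restrictions to $\gamma$ of polynomials of degree at most $D$. By Bézout's inequality we may take $K=D\deg\gamma$. Each series $g(\phi_{\sigma(1)}(s_1),\dots,\phi_{\sigma(r)}(s_r))$ has order at least $B$, because it is a pullback of $G$ centred at a permutation of $P$. Therefore $B\le D\deg\gamma$.

The final calculations for Theorem 1 and Corollary 4 now apply unchanged. ∎

Chapter 6 of [8] concerns real algebraic curves in $\mathbb R^3$ of degree at most $d$, and curves parametrised by real polynomials of degree at most $d$. With the definition of degree used there, each such curve lies in a complex algebraic curve of degree at most $d$. A tangent line at $p$ in the sense of [8] is a limit of secants through $p$, so it is the tangent line of one of the finitely many complex branches at $p$. The multiplicities of [8] are therefore at most those of Theorem 5.

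For a family $\Gamma$ of such curves we obtain
$$\sum_pN(p)^{1/2}\le(d\,|\Gamma|)^{3/2}.$$
Similarly, three such families form at most $(6d^3|\Gamma_1||\Gamma_2||\Gamma_3|)^{1/2}$ multijoints. These are the curve theorems of [8], with explicit constants.
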